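\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{graph}

\title[The exact Calder\'on--Zygmund range]{The exact range of Calder\'on--Zygmund estimates for planar PDE with linear growth}
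\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We decide for each $p\in(1,\infty)$ whether the $L^p$-Calder\'on--Zygmund estimate holds for
\[
\div(A(\nabla u))=\div(F),
\]
where $A:\R^2\to\R^2$ is continuous, has linear growth, and all blow-downs of its graph are cones. The admissible exponents form an interval. Its endpoints are explicit functions of the extreme values of a quadratic form on convex sets determined by $A$. In dimension $n\ge3$ the same restrictions on $p$ are necessary, but neither endpoint is correct in general.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For the linear equation $\div(a(x)\nabla u)=\div(F)$ in the plane, with $a$ measurable, symmetric and with eigenvalues in $[\alpha,\beta]$, the $L^p$-theory extends to the range
\begin{equation}\label{eq:linear}
\frac{2}{1+\sqrt{\alpha/\beta}}<p<\frac{2}{1-\sqrt{\alpha/\beta}},
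\end{equation}
see \cite{Astala,AIS,LN}, and in general no further \cite{AFS,Faraco}. Sharp exponents are also known for two anisotropic phases \cite{FP,NPP}.

We look for the corresponding range for a given nonlinear equation. Throughout, $n\ge2$ and $A:\R^n\to\R^n$ is continuous with $|A(\xi)|\le L(1+|\xi|)$. We say that $(\mathrm{CZ}_p)$ holds if there is a constant $C$ such that
\begin{equation}\label{eq:CZ}
\int_{\B^n}|\nabla u|^p\le C\Big(1+\int_{\B^n}|F|^p\Big)
\end{equation}
for all $u\in W^{1,p}_0(\B^n)$ and $F\in L^p(\B^n,\R^n)$ with
\begin{equation}\label{eq:PDE}
\div(A(\nabla u))=\div(F)\quad\text{in the unit ball }\B^n.
\end{equation}
For asymptotically linear elliptic $A$ this is true for all $p\in(1,\infty)$, see \cite{BDS}. Following the work on the $p$-Laplacian in \cite{CT,Sch}, examples without such a theory were found in \cite{Joh,Vin}. Schikorra and Vincent \cite{SV} then proved the following: if $n=2$ and $A(t\xi)/t\to H(\xi)$ uniformly for $|\xi|=1$ as $t\to\infty$, then $(\mathrm{CZ}_p)$ holds for \emph{all} $p\in(1,\infty)$ if and only if $H$ is linear and non-degenerate. For nonlinear non-degenerate $H$ they obtain failure for $p$ near $1$, and the other exponents are left undecided. We decide every exponent, under a weaker hypothesis.

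A closed set $K\subset\R^n\times\R^n$ is a \emph{blow-down} of $A$ if $\dist(\cdot,t_j^{-1}\gr A)\to\dist(\cdot,K)$ locally uniformly for some $t_j\to\infty$. Every sequence $t_j\to\infty$ has a subsequence which produces a blow-down. Each blow-down lies in $\{(\xi,\sigma):|\sigma|\le L|\xi|\}$ and contains a point over every $\xi$.

\begin{condition}\label{cond}
Every blow-down $K$ of $A$ is a cone, that is, $tK=K$ for all $t>0$.
\end{condition}

In the setting of \cite{SV} the only blow-down is the graph of the homogeneous extension of $H$. Condition~\ref{cond} also allows several blow-downs, and blow-downs which are not graphs.

Put $Q(\xi,\sigma):=\xi\cdot\sigma$. We call $A$ \emph{non-degenerate} if $Q\ne0$ on $K\setminus\{0\}$ for every blow-down $K$; equivalently, $\liminf_{|\xi|\to\infty}|A(\xi)\cdot\xi|/|\xi|^2>0$. Then $A(\xi)\cdot\xi$ has one sign for large $|\xi|$. After replacing $A$ by $-A$ if this sign is negative, we define
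\begin{equation}\label{eq:thresholds}
\begin{gathered}
\cC_K:=\conv\big(K\cap\{Q=1\}\big),\qquad q_-:=\min_{\cC_K}Q,\qquad q_+:=\max_{\cC_K}Q,\\
p_\pm(K):=1+\sqrt{\frac{q_\pm}{q_\pm-1}},
\end{gathered}
\end{equation}
with $p_+=\infty$ if $q_+=1$. The set $\cC_K$ is compact and contains a point with $\xi=0$. Hence $q_-\le0$, $q_+\ge1$, and $1\le p_-<2<p_+\le\infty$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $n=2$, let $A$ satisfy Condition~\ref{cond}, and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item $(\mathrm{CZ}_p)$ holds.
\item $A$ is non-degenerate, and $p_-(K)<p<p_+(K)$ for every blow-down $K$.
\end{enumerate}
\end{theorem}

In the setting of \cite{SV}, the numbers $q_\pm$ are the extreme values of
\[
\Big(\sum_{i=1}^5\lambda_iv_i\Big)\cdot\Big(\sum_{i=1}^5\lambda_iH(v_i)\Big),\qquad \lambda_i\ge0,\quad\sum_i\lambda_i=1,\quad v_i\cdot H(v_i)=1,
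\]
so the range is given by a finite-dimensional problem. One implication of Theorem~\ref{th:main} is true in every dimension.

\begin{theorem}\label{th:necessary}
Let $n\ge2$, let $A$ satisfy Condition~\ref{cond}, and let $1<p<\infty$. If statement \textup{(2)} of Theorem~\ref{th:main} is false, then for every $C>0$ there are $u\in W^{1,\infty}_0(\B^n)$ and $F\in L^\infty(\B^n,\R^n)$ which satisfy \eqref{eq:PDE} and violate \eqref{eq:CZ}.
\end{theorem}

Since \eqref{eq:thresholds} does not involve $n$, one might expect the converse in every dimension as well. This is false, at both ends of the interval.

\begin{theorem}\label{th:higher}
For every $n\ge3$ there are positively $1$-homogeneous maps $A_-,A_+:\R^n\to\R^n$, smooth and satisfying $A_\pm(\xi)\cdot\xi>0$ for $\xi\neq0$, such that
\begin{enumerate}
\item $(\mathrm{CZ}_p)$ fails for $A_-$ and some $p$ with $p_-(\gr A_-)<p<2$;
\item $(\mathrm{CZ}_p)$ fails for $A_+$ and some $p$ with $2<p<p_+(\gr A_+)$.
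\end{enumerate}
\end{theorem}

We do not determine the exact range for $n\ge3$, nor for maps which violate Condition~\ref{cond}. The extreme cases of Theorem~\ref{th:main} take a simple form, and the first contains the theorem of \cite{SV}.

\begin{corollary}\label{cor}
Let $n=2$, and let $A$ be non-degenerate, normalized in sign as above, and satisfy Condition~\ref{cond}.
\begin{enumerate}
\item $(\mathrm{CZ}_p)$ holds along a sequence $p\to1$ if and only if every blow-down is the graph of a linear map. It then holds for all $p\in(1,\infty)$.
\item $(\mathrm{CZ}_p)$ holds along a sequence $p\to\infty$ if and only if every blow-down $K$ is monotone, that is, $Q(X-Y)\ge0$ for $X,Y\in K$.
\end{enumerate}
Both ``only if'' statements hold for all $n\ge2$.
\end{corollary}

The positive part of Theorem~\ref{th:main} uses a version of Burkholder's function adapted to $K$. The quasiconvexity of the usual Burkholder function was proved recently in \cite{Beurling}, whose main theorem is the periodic form of the case $\omega=0$ of Proposition~\ref{pr:M} below. An extension to the integrands studied in \cite{FS} is announced there, and our integrand is of that type. We need the inequality up to the boundary and give a complete proof. It replaces the convex projection of \cite{Beurling} by a separation argument in the spirit of \cite{FS}.

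We now compute the range in three cases.

\begin{example}[The example of Vincent \cite{Vin}]\label{ex:V}
Let $A(\xi)=(a(\xi_1)\xi_1,a(\xi_2)\xi_2)$, where $a$ is continuous and periodic with range $[\alpha,\beta]\subset(0,\infty)$. The only blow-down is $K=\{\sigma_i\in[\alpha,\beta]\xi_i,\ i=1,2\}$. Let $c=\sqrt{\alpha\beta}$. On $K$ we have $|\sigma|^2+c^2|\xi|^2\le(\alpha+\beta)Q$, so $|\sigma\pm c\xi|\le\sqrt\beta\pm\sqrt\alpha$ on $\cC_K$. As $4cQ=|\sigma+c\xi|^2-|\sigma-c\xi|^2$, we get
\[
q_\pm=\pm(\sqrt\beta\pm\sqrt\alpha)^2/(4c),
\]
attained at the midpoint of $\beta^{-1/2}(e_1,\beta e_1)$ and $\pm\alpha^{-1/2}(e_1,\alpha e_1)$. So the range is exactly \eqref{eq:linear}. For $a(t)=1+\sqrt\theta\sin(\pi t)$, $0<\theta<1$, the lower threshold in \cite{Vin} is at most $2/(1+\sqrt{1-\theta})$, which is smaller than $p_-$.
\end{example}

\begin{example}[Many blow-downs]
Let $A(\xi)=(\xi_1+b(|\xi|)(\xi_1)_+,\xi_2)$ with $b(r)=\sin^2\log\log(3+r)$. The blow-downs are obtained by freezing $b\in[0,1]$. They are monotone and, as in \cite{Joh}, have different slopes on opposite rays if $b>0$. The computation of $q_-$ in Example~\ref{ex:V} applies with $\alpha=1$, $\beta=1+b$. Hence $(\mathrm{CZ}_p)$ holds exactly for $p>4-2\sqrt2$.
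\end{example}

\begin{example}[A convex energy]
Let $A$ be the gradient of $\frac12\big(\sqrt{1+\xi_1^2}+\sqrt{1+\xi_2^2}\big)^2$. Its blow-down is the subdifferential of $\frac12(|\xi_1|+|\xi_2|)^2$, so $p_+=\infty$. The set $\cC_K$ is the convex hull of the eight points $(\pm e_i,\sigma)$ with $\sigma\in\{-1,1\}^2$ and $Q=1$. Giving total weight $\lambda$ to the points with $i=1$, we find
\[
q_-=\min\big\{s^2-(1-\lambda)s+t^2-\lambda t:\ 0\le s\le\lambda,\ 0\le t\le1-\lambda\big\}=-\tfrac17,
\]
attained at $\lambda=s=\frac27$, $t=\frac17$. Hence $(\mathrm{CZ}_p)$ holds exactly for $p>1+1/\sqrt8$. In contrast, a distortion bound $|\sigma-c\xi|\le k|\sigma+c\xi|$ on $K$ requires $k\ge\sqrt2-1$, so the range $1+k<p<1+1/k$ of \cite{AIS} does not go below $\sqrt2$.
\end{example}

\section{Preliminaries}
For $X=(\xi,\sigma)\in\R^{2n}$ we also use Minty's coordinates \cite{Minty}, $z=\frac12(\xi+\sigma)$ and $w=\frac12(\xi-\sigma)$, and write $X=[z,w]$. Then $Q(X)=|z|^2-|w|^2$, with associated bilinear form
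\[
\langle[z,w],[\tilde z,\tilde w]\rangle=z\cdot\tilde z-w\cdot\tilde w.
\]
A vector is \emph{null} if $Q(X)=0$. Homogeneity always means positive homogeneity.

\begin{definition}
A \emph{test field} is a bounded field $X=(\nabla u,\sigma)$ on $\R^n$, where $u$ and $\sigma$ have compact support and $\div\sigma=0$. A continuous function $V:\R^{2n}\to\R$ is \emph{quasiconvex} if $\int_{\R^n}\big(V(X_0+X)-V(X_0)\big)\ge0$ for all $X_0\in\R^{2n}$ and all test fields $X$.
\end{definition}

Test fields satisfy $\int X=0$ and $\int Q(X)=0$. Let $\pi$ be the linear map with $\pi D(u,\Psi)=(\nabla u,\div\Psi)$ for skew-symmetric matrix fields $\Psi$. By mollification and the Poincar\'e lemma with compact support, $V$ is quasiconvex if and only if $V\circ\pi$ is quasiconvex in the sense of Morrey. Every null vector is the image under $\pi$ of a matrix of rank at most one. So we have the following standard facts \cite[Theorems 2.31, 5.3, 6.9]{Dac}.
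\begin{itemize}
\item Quasiconvex functions are convex in null directions, and in particular convex in $\xi$ and in $\sigma$ separately. A family of them which is locally uniformly bounded above and bounded below at $0$ is locally equi-Lipschitz.
\item If $f$ is continuous and bounded below, then its \emph{envelope}
\[
X_0\mapsto\inf\Big\{\frac1{|\B^n|}\int_{\B^n}f\big(X_0+(\nabla u,\div\Psi)\big):\ (u,\Psi)\in W^{1,\infty}_0(\B^n)\Big\}
\]
is quasiconvex and at most $f$.
\end{itemize}

\begin{lemma}\label{le:support}
Let $V$ be quasiconvex and $p$-homogeneous, $p>1$. Then $V\ge0$ on null vectors. Moreover, for each $X$ there is a linear functional $\ell$ such that
\[
\ell(X)=pV(X),\qquad V(Y)\ge V(X)+\ell(Y-X)\quad\text{whenever }Q(Y-X)=0.
\]
\end{lemma}
\begin{proof}
If $X$ is null, then $t\mapsto V(tX)$ is convex on $\R$ and vanishes with its derivative at $0$. This gives the first claim. For general $X$, the mollifications $V_\eps$ are smooth and convex in null directions, so they satisfy the stated inequality with $DV_\eps(X)$ in place of $\ell$. Since $V$ is locally Lipschitz and $DV(Y)Y=pV(Y)$ a.e., the functionals $DV_\eps(X)$ are bounded and $DV_\eps(X)X=pV_\eps(X)+O(\eps)$. Let $\ell$ be a limit point of them.
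\end{proof}

We call $\omega:\R^n\to\R^n$ \emph{admissible} if it is $1$-homogeneous, $1$-Lipschitz, and $|\omega(z)|<|z|$ for $z\ne0$. Its graph $\{[z,\omega(z)]\}$ is then the cone over the compact set $\Gamma:=\{[z,\omega(z)]\}\cap\{Q=1\}$. Define the convex function
\[
h(X)=h_\omega(X):=\max_{P\in\Gamma\cup\{0\}}\langle X,P\rangle .
\]
For $s\ge0$ and $P\in\Gamma$ we have
\begin{equation}\label{eq:hd}
Q(X-sP)\ge(h(X)-s)^2-\big(h(X)^2-Q(X)\big).
\end{equation}
If $sP$ has the same $z$-coordinate as $X$, the left side is at most $0$. Hence $h^2\ge Q$, and we may put
\[
d:=\sqrt{h^2-Q}.
\]
For $P,P'\in\Gamma$ we have $Q(P-P')\ge0$, that is, $\langle P,P'\rangle\le1$. So $d=0$ on the graph of $\omega$. The function $h^2$ is the Fitzpatrick function \cite{Fitz} of this monotone cone, and the next lemma is a homogeneous analogue of the theorem of \cite{MLS}.

\begin{lemma}\label{le:cone}
Let $\cC\subset\R^{2n}$ be compact and convex with $Q\le1$ on $\cC$. Then there is an admissible $\omega$ with $h_\omega\le1$ on $\cC$.
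\end{lemma}
\begin{proof}
The convex hull of $\cC$ and a small ball about $0$ still lies in $\{Q\le1\}$, so we may assume that $0$ is interior to $\cC$. By Zorn's lemma there is a maximal set $\Gamma\subset\{Q=1\}$ such that $\langle P,X\rangle\le1$ for all $P\in\Gamma$ and $X\in\Gamma\cup\cC$. Expanding $Q$ shows that $Q\le1$ on $\cC':=\conv(\cC\cup\Gamma)$.

Fix a unit vector $e$. The image of $\cC'$ under $[z,w]\mapsto(z\cdot e,w)$ is a convex neighborhood of $0$ disjoint from the open convex set $U=\{(s,w):s>\sqrt{1+|w|^2}\}$. Hence there is $(a,b)\ne0$ with
\[
0<\sup_{[z,w]\in\cC'}(a\,z\cdot e-b\cdot w)\le\inf_{(s,w)\in U}(as-b\cdot w).
\]
Positivity of the infimum forces $a>|b|$, and the infimum equals $\sqrt{a^2-|b|^2}$. Normalize it to be $1$. Then $[ae,b]\in\Gamma$ by maximality. Thus the cone over $\Gamma$ contains a point over every $z$. Since $Q(sP-tP')\ge(s-t)^2\ge0$ for $P,P'\in\Gamma$ and $s,t\ge0$, this cone is the graph of an admissible $\omega$.
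\end{proof}

\section{Proofs of Theorem \ref{th:necessary} and Theorem \ref{th:higher}}
We work with quasiconvex envelopes instead of laminates, as in the approach of \cite{KK} to Ornstein's non-inequality.

\begin{proposition}\label{pr:V}
Let $p>1$, and suppose that \eqref{eq:CZ} holds for all solutions of \eqref{eq:PDE} with $u\in W^{1,\infty}_0$ and $F\in L^\infty$. Let $K$ be a blow-down which is a cone. Then there is a quasiconvex $p$-homogeneous function $V$ which is negative on $K\setminus\{0\}$.
\end{proposition}
\begin{proof}
Let $t_j\to\infty$ produce $K$, put
\[
f_j(\xi,\sigma):=C\,|t_j^{-1}A(t_j\xi)-\sigma|^p-|\xi|^p,
\]
and let $W_j$ be the envelope of $\max\{f_j,-j\}$. If $\div\sigma=0$, then $t_ju$ solves \eqref{eq:PDE} with $F=A(t_j\nabla u)-t_j\sigma$. So \eqref{eq:CZ} gives $W_j(0)\ge-C't_j^{-p}$. Also $W_j(X)\le C'(t_j^{-p}+|X|^p)$ everywhere, and $W_j\le\max\{-|\xi|^p,-j\}$ on $t_j^{-1}\gr A$. A subsequence therefore converges locally uniformly to a quasiconvex $W$ with $W(0)=0$, $W(X)\le C'|X|^p$, and $W\le-|\xi|^p$ on $K$. As $K$ is a cone, $V(X):=\sup_{s>0}s^{-p}W(sX)$ has the same properties, and it is $p$-homogeneous.
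\end{proof}

The next computation is the dual form of a staircase laminate along one ray, cf.\ \cite{Faraco,SV}. The ray is chosen through an extremum of $Q$ on $\cC_K$.

\begin{proof}[Proof of Theorem \ref{th:necessary}]
Suppose that the conclusion fails for some $C$. For a blow-down $K$, take $V$ from Proposition~\ref{pr:V}. By Lemma~\ref{le:support}, $K\setminus\{0\}$ contains no null vector. So $A$ is non-degenerate, and we may assume $Q>0$ on $K\setminus\{0\}$. It remains to show $p_-<p<p_+$.

Let $q\in\{q_-,q_+\}$. There is nothing to prove for $q=0$ or $q=1$, so let $q<0$ or $q>1$. Choose $Z\in\cC_K$ with $Q(Z)=q$, and write it as a convex combination $Z=\sum\lambda_iY_i$ with $\lambda_i>0$, $Y_i\in K$, $Q(Y_i)=1$. The points $Z+\eps(Y_i-Z)$ lie in $\cC_K$ for small $\eps$ of either sign, so extremality gives $\langle Z,Y_i\rangle=q$. Therefore
\[
Q(Z-sY_i)=q-2sq+s^2,
\]
which vanishes for all $i$ at $s_\pm=q\pm\sqrt{q^2-q}$. For each positive root $s$, Lemma~\ref{le:support} at $Z$ gives
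\begin{equation}\label{eq:stair}
0>\sum_i\lambda_iV(sY_i)\ge V(Z)+\ell(sZ-Z)=\big(1-p(1-s)\big)V(Z).
\end{equation}

If $q>1$, then $0<s_-<1<s_+$. The root $s_+$ gives $V(Z)<0$, and then the root $s_-$ gives $p<1/(1-s_-)=p_+$.

If $q<0$, then $0<s_+<1$. The form $Q$ changes sign on the segment from $Z$ to $s_+Y_1$, so $V\ge0$ at an interior point of it. As $V$ is convex on this segment and $V(s_+Y_1)<0$, we have $V(Z)>0$. Now \eqref{eq:stair} gives $p>1/(1-s_+)=p_-$.
\end{proof}

For Theorem~\ref{th:higher} we construct a three-dimensional field which does better than this staircase. In the next two lemmas $n=3$, and a prime on a vector denotes its first two components. Let
\[
R:=[e_3,0],\qquad N:=[0,e_3],\qquad N_1:=[0,e_1],\qquad \cN:=\{[z,w]:w_3\ge|z'|\}.
\]
On the convex cone $\cN$ define
\[
\Delta:=\sqrt{|w|^2-|z'|^2},\qquad \Phi:=(z_3+\Delta)^2(2\Delta-z_3)=2\Delta^3+3z_3\Delta^2-z_3^3 .
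\]
Then $Q=z_3^2-\Delta^2$. The function $\Phi$ is $3$-homogeneous and locally Lipschitz. Near a null vector with $z_3<0$ it is smooth, and it vanishes there together with its gradient.

\begin{lemma}\label{le:field}
There are a ball $D\subset\R^3$, a number $\delta>0$ and a field $\Xi$ such that $\Xi-\delta(N-R)$ is a test field vanishing outside $D$, the function $w_3-|z'|$ has a positive lower bound on the values of $\Xi$, and $\int_D\Phi(\Xi)<0$.
\end{lemma}
\begin{proof}
\emph{Step 1: a planar profile.} Let $\zeta=x_1+ix_2$ and $r=|\zeta|$. Define the Lipschitz map $g=g_1+ig_2$ by $g=\zeta^2/2$ for $r\le4$ and $g=2\zeta^2/r$ for $r\ge4$. The pair $(|g_\zeta|,|g_{\bar\zeta}|)$ equals $(r,0)$ for $r<4$ and $(3,1)$ for $r>4$. For $\gamma\in[0,1]$ let $m=(1-r)_+^2-\gamma\mathbf 1_{\{r<2\}}$ and, in the coordinates $(\xi,\sigma)$,
\[
\Pi(x'):=\big((\partial_1g_1,\partial_2g_1,1),\ (\partial_2g_2,-\partial_1g_2,m-\det Dg)\big).
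\]
For this vector,
\[
Q=m,\qquad|z'|=|g_\zeta|,\qquad z_3=\tfrac12(1+m-\det Dg),\qquad w_3=\tfrac12(1-m+\det Dg).
\]
First let $\gamma=0$. Then $w_3-|z'|$ equals $0$, $\frac12(r-1)^2$ and $\frac32$ for $r<1$, $1<r<4$ and $r>4$, respectively. For $r<1$ we have $z_3=1-r$ and $\Delta=0$. For $r>1$ the vector $\Pi$ is null with $z_3<0$. So $\Phi(\Pi)=-(1-r)_+^3$. Now fix $\gamma>0$ so small that still $\int_{\{r<2\}}\Phi(\Pi)\,dx'<0$. Then $w_3-|z'|\ge\gamma/2$ everywhere, and $z_3\le-\frac32$ for $r>2$.

\emph{Step 2: a field on $\R^3$.} Let $b(x')=x'\int_0^1m(sx')s\,ds$. This field is bounded and Lipschitz, and $\div b=m$. For $\beta>0$ put
\[
\theta=x_3+g_1(x'),\quad a=e^{-\beta|\theta|},\quad U=\int_0^\theta e^{-\beta|t|}\,dt,\quad \Psi=-U\,(\nabla g_2,0)+a\,(-b_2,b_1,0).
\]
Both $U$ and $\Psi$ are bounded, and differentiation gives
\[
X^0:=(\nabla U,\curl\Psi)=a\tilde\Pi,\qquad\tilde\Pi=\Pi+\beta\sgn(\theta)\,\big(0,(b,-b\cdot\nabla g_1)\big).
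\]
The correction to $\sigma$ is orthogonal to $(\nabla g_1,1)$, so $Q(\tilde\Pi)=m$. For small $\beta$, the values of $\tilde\Pi$ lie in a compact subset of the interior of $\cN$, and for $r>2$ they are null with $z_3\le-1$. As $\int_\R a^3dx_3=2/(3\beta)$, we can fix $\beta$ so small that
\[
\int_{\R^3}\Phi(X^0)=\frac2{3\beta}\Big(\int_{\{r<2\}}\Phi(\Pi)\,dx'+O(\beta)\Big)<0 .
\]

\emph{Step 3: a logarithmic cutoff.} For $\eps\in(0,1)$ let $\varrho=e^{1/\eps}-1$, $D=\{|x|<\varrho\}$, and
\[
\chi=\big(1-\eps\log(1+|x|)\big)_+,\qquad G=\frac{\eps}{1+\min\{|x|,\varrho\}} .
\]
Then $|\nabla\chi|\le G$ and $-G\le x\cdot\nabla G\le0$. Hence the divergence-free field
\[
J:=\tfrac12\curl(G\,e_3\times x)=Ge_3+\tfrac12(x\cdot\nabla G)\Big(e_3-\frac{x_3x}{|x|^2}\Big)
\]
satisfies $G/2\le J_3\le G$ and $|J'|\le G/4$. Set
\[
\Xi:=\big(\nabla(\chi U),\curl(\chi\Psi)-\Lambda J\big)=\chi X^0+Y,\qquad Y=(U\nabla\chi,\nabla\chi\times\Psi-\Lambda J).
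\]
Fix $\Lambda$, independent of $\eps$, so large that $w_3-|z'|\ge G$ for $Y$. The same bound then holds for $\Xi$, and $|Y|\le CG$. Outside $D$ we have $\Xi=\delta(N-R)$ with $\delta=\Lambda\eps/(2+2\varrho)$.

By homogeneity and the Lipschitz property of $\Phi$ for $r<2$, and by its second-order vanishing at $\tilde\Pi$ for $r>2$,
\[
|\Phi(\Xi)-\chi^3\Phi(X^0)|\le C\big(a^2G\,\mathbf 1_{\{r<2\}}+aG^2+G^3\big).
\]
Since $\int_\R a\,dx_3=2/\beta$ and $\log(1+\varrho)=1/\eps$, the integrals of these three terms over $D$ are $O(\eps)$, $O(\eps)$ and $O(\eps^2)$. Also $\chi\to1$ pointwise as $\eps\to0$. So $\int_D\Phi(\Xi)\to\int_{\R^3}\Phi(X^0)<0$.
\end{proof}

Fix such a field $\Xi$. Since $\Delta\ge w_3-|z'|$, there is a compact set
\[
\cS\subset\cN\cap\{z_3=0\}\cap\{Q=-1\}
\]
which contains $\pm N_1$ and satisfies $\Xi\in z_3(\Xi)R+\Delta(\Xi)\cS$ a.e.

\begin{lemma}\label{le:noV}
Let $k>0$, $k\ne1$, $s_*>0$, and $K_0:=(kR+\cS)\cup\{R-s_*(R+N)\}$. There is $\eps_0>0$ such that, for $|p-1-k|\le\eps_0$, no quasiconvex $p$-homogeneous $V$ on $\R^6$ with $(1-k)V(R)>0$ is negative on $K_0$.
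\end{lemma}
\begin{proof}
Let $p_0=1+k$, let $p$ be close to $p_0$, and suppose that $V$ exists. Normalize $V(R)=\iota:=\sgn(1-k)$. All constants below are independent of $V$ and $p$. Put $X_s=R+s(N-R)$ and $f(s)=V(X_s)$. Then $f$ is convex and $f(0)=\iota$.

\emph{Step 1: the gain from $\Xi$.} Let $S\in\cS$, $y>0$ and $x\ge ky$. The point $xR+yS$ is a convex combination of $(x+y)R$ and $(x+y)(kR+S)/p_0$, with weight $(x-ky)/(x+y)$ on the former. Their difference is a multiple of the null vector $R-S$. Hence
\[
V(xR+yS)\le\iota\,(x+y)^{p-1}(x-ky).
\]
For small $\eta>0$ we apply this to $R+\eta\Xi$, so that $x=1+\eta z_3(\Xi)$ and $y=\eta\Delta(\Xi)$. Taylor expansion gives
\[
(x+y)^{k}(x-ky)=1+p_0\eta z_3(\Xi)+\frac{p_0k}2\eta^2Q(\Xi)+\frac{p_0k(1-k)}6\eta^3\Phi(\Xi)+O(\eta^4).
\]
The means of $z_3(\Xi)$ and $Q(\Xi)$ over $D$ are $-\delta$ and $0$, and that of $\Phi(\Xi)$ is negative. Fix $\eta$ small and put $s_0=\eta\delta$. Quasiconvexity yields $c>0$ such that, for all $p$ close to $p_0$,
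\begin{equation}\label{eq:gain}
f(s_0)\le\iota-(\iota p_0+c)s_0 .
\end{equation}

\emph{Step 2: the slope of $f$.} Convexity in the null direction $R+N$ and negativity at $R-s_*(R+N)$ give $V(R+t(R+N))\ge\iota(1+t/s_*)$ for $t>0$. Since $R+t(R+N)=(1+2t)X_{t/(1+2t)}$, we obtain $f(s)\ge\iota-Cs$ for small $s>0$. With \eqref{eq:gain} and convexity, this shows that $f(s)=\iota+O(s)$, and that every subgradient $\mu$ of $f$ at $s$ satisfies
\begin{equation}\label{eq:slope}
-C\le\frac{f(s)-f(0)}s\le\mu\le\frac{f(s_0)-f(s)}{s_0-s}\le-\iota p_0-c+O(s).
\end{equation}

\emph{Step 3: the staircase at $X_s$.} Take $\ell$ from Lemma~\ref{le:support} at $X_s$. Then $\mu:=\ell(N-R)$ is a subgradient of $f$ at $s$, and $\ell(R)=pf(s)-s\mu$. The equation
\[
Q\big(X_s-t(kR\pm N_1)\big)=(1-s-tk)^2-s^2-t^2=0
\]
has a root $t=(1-s)/p_0+O(s^2)$. Average the inequality of Lemma~\ref{le:support} over the two signs. If $|p-p_0|\le s^2$, we get
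\[
0>(1-p)f(s)+tk\big(pf(s)-s\mu\big)=-\frac{ks}{p_0}\big(\iota p_0+\mu+O(s)\big).
\]
For a small fixed $s$ this contradicts \eqref{eq:slope}. So we can take $\eps_0=s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:higher}]
Regard $\R^3\times\R^3$ as a subspace of $\R^n\times\R^n$. The restriction of a quasiconvex function to it is quasiconvex. To see this, multiply $u$ and $\sigma$ by $\varphi(\eps x_4,\dots,\eps x_n)$, let $\eps\to0$, and then let the cutoff $\varphi$ tend to the indicator function of a cube.

The set $\conv(R+2\cS)$ contains $R$. It lies in $\{Q\le1\}$, because $Q\le0$ on the convex set $\cN\cap\{z_3=0\}$. Let $\omega$ and $h$ be given by Lemma~\ref{le:cone} for this set, in $\R^{2n}$. Then $h(R)=1$, and for $k\ge\frac12$, $k\neq1$, we have $h\le k$ on $kR+\cS$. This says that
\begin{equation}\label{eq:q0}
h^2\le q_0\sgn(k-1)\,Q,\qquad q_0:=k^2/|k^2-1|,
\end{equation}
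on $kR+\cS$. We make two choices of parameters.
\begin{enumerate}
\item Take $k<1$ so close to $1$ that \eqref{eq:q0} also holds on $\{z=0\}$. Take $s_*=1$, so that $R-s_*(R+N)=-N$, and let $K_1=K_0$.
\item Take $k=2$, and $s_*$ so small that \eqref{eq:q0} holds at $R-s_*(R+N)$. Let $K_1=K_0\cup\{R\}$.
\end{enumerate}
A quasiconvex $p$-homogeneous $V$ which is negative on $K_1$ satisfies $(1-k)V(R)>0$. In case (2) this is clear. In case (1) it holds because $V$ is convex between $R$ and $-N$ and the midpoint is null. So Lemma~\ref{le:noV} excludes such a $V$ for $|p-1-k|\le\eps_0$, and we may assume $\eps_0<|1-k|$.

For $q>q_0$, consider the open cone $O=\{h^2<q\sgn(k-1)Q\}$, which contains $K_1$. Its fiber over each $\xi\ne0$ is convex. The fiber is also nonempty. In case (1) it contains $\sigma=-\xi$. In case (2) it contains a point of the graph of $\omega$, since $z+\omega(z)=\xi$ is solvable by Brouwer's theorem.

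Given $(\xi_0,\sigma_0)\in K_1$, choose a small simplex with vertices $\sigma_i$ around $\sigma_0$, and for each $i$ a small simplex with vertices $\xi_{ij}$ around $\xi_0$, such that $(\xi_{ij},\sigma_i)\in O$. By separate convexity, a quasiconvex function which is negative at these points is negative on a fixed neighborhood of $(\xi_0,\sigma_0)$, even if the $\xi_{ij}$ are moved slightly. By compactness there is thus a finite set $T\subset O$, whose $\xi$-components lie on distinct rays, such that every quasiconvex function negative on $T$ is negative on $K_1$. A partition of unity on the sphere gives a $1$-homogeneous $A$, smooth away from $0$, with $T\subset\gr A\subset O\cup\{0\}$. By Proposition~\ref{pr:V}, $(\mathrm{CZ}_p)$ fails for this $A$ whenever $|p-1-k|\le\eps_0$.

On the convex hull of $\gr A\cap\{|Q|=1\}$ we have $Q\le h^2\le q$. In case (1) put $A_-=-A$. Then $q_-\ge-q$, so $p_-\le1+\sqrt{q/(q+1)}$. In case (2) put $A_+=A$. Then $q_+\le q$, so $p_+\ge1+\sqrt{q/(q-1)}$. These bounds tend to $1+k$ as $q\downarrow q_0$, while $\eps_0$ does not depend on $q$. For $q$ close to $q_0$, the exponents $p=1+k+\eps_0$ and $p=3-\eps_0$, respectively, are as required.
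\end{proof}

\section{Proof of Theorem \ref{th:main}}
Now let $n=2$. The dimension enters only through the following lemma, in which the set $\{\rho\le1\}$ need not be convex.

\begin{lemma}\label{le:confine}
Let $\rho:\R^2\to[0,\infty)$ be continuous, $1$-homogeneous and positive away from $0$. Let $B:\overline{\B^2}\times\R^2\to\R^2$ be Lipschitz with
\[
(B(x,\xi)-B(x,\eta))\cdot(\xi-\eta)\ge c|\xi-\eta|^2,\qquad c>0,
\]
and suppose that $B(x,\xi)$ is independent of $x$ when $\rho(\xi)\ge1$. Then the solution $v\in W^{1,2}_0(\B^2)$ of $\div B(x,\nabla v)=0$ satisfies $\rho(\nabla v)\le1$ a.e.
\end{lemma}
\begin{proof}
Strong monotonicity gives existence, uniqueness and the comparison principle. The difference quotient method gives $v\in W^{2,2}(\B^2)$, see \cite[Chapter 8]{Giusti}; the bound is uniform under mollification of $B$. Put $E=\{\rho\le1\}$.

Affine functions whose gradient satisfies $\rho=1$ are solutions. So for each unit vector $\nu$, comparison gives
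\[
-\frac{1-x\cdot\nu}{\rho(\nu)}\le v(x)\le\frac{1-x\cdot\nu}{\rho(-\nu)} .
\]
Take $x=r\nu$ and let $r\to1$. We get $-1/\rho(-\nu)\le\partial_\nu v(\nu)\le1/\rho(\nu)$ for a.e.\ $\nu$. The tangential derivative vanishes, so the trace of $\nabla v$ takes values in $E$.

Let $\tau=B(x,\nabla v)\in W^{1,2}$. Differentiating along lines, we find that a.e.\ on $\{\nabla v\notin E\}$, for all directions $e$,
\[
\partial_e\tau\cdot\partial_e\nabla v\ge c|\partial_e\nabla v|^2,\qquad|\partial_e\tau|\le C|\partial_e\nabla v| .
\]
If $e$ is a unit eigenvector of $D^2v$, then $e\cdot\partial_e\tau$ therefore has the sign of the eigenvalue, and vanishes if the eigenvalue does. The sum of these numbers over an orthonormal eigenbasis is $\div\tau=0$. Hence
\begin{equation}\label{eq:saddle}
\det D^2v<0\quad\text{or}\quad D^2v=0\qquad\text{a.e.\ on }\{\nabla v\notin E\}.
\end{equation}

For $0\le\psi\in C_c^\infty(\R^2\setminus E)$ let $\Theta(\xi)=\xi\int_0^1\psi(s\xi)s\,ds$. This field is smooth and Lipschitz, vanishes on the star-shaped set $E$, and has divergence $\psi$. So $\Theta(\nabla v)\in W^{1,2}_0$, and
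\[
\int_{\B^2}\psi(\nabla v)\det D^2v=\int_{\B^2}\det D\big(\Theta_1(\nabla v),\partial_2v\big)+\det D\big(\partial_1v,\Theta_2(\nabla v)\big)=0 .
\]
By \eqref{eq:saddle}, $D^2v=0$ a.e.\ on $\{\nabla v\notin E\}$. Thus $\dist(\nabla v,E)\in W^{1,2}_0$ has zero gradient, and it vanishes.
\end{proof}

\begin{proposition}\label{pr:M}
Let $\omega$ be admissible with Lipschitz constant less than $1$, and define the continuous function
\[
M:=\big(d^2-(h-1)^2\big)\mathbf 1_{\{h+d>1\}} .
\]
Then $\int_{\B^2}M(X)\ge0$ for all $X=(\nabla u,\sigma)$ with $u\in C_c^\infty(\B^2)$, $\sigma\in C^\infty(\overline{\B^2},\R^2)$ and $\div\sigma=0$.
\end{proposition}
\begin{proof}
Let $\Omega=\{z:|z|^2-|\omega(z)|^2<1\}$, a bounded open set. We claim that for each $Y\in\R^4$ there is a $1$-Lipschitz map $\omega_Y:\R^2\to\R^2$, equal to $\omega$ outside $\Omega$, such that
\begin{equation}\label{eq:disc}
Q\big(Y-[z,\omega_Y(z)]\big)\ge-M(Y)\qquad\text{for all }z\in\overline\Omega .
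\end{equation}
Write $h,d,M$ for the values at $Y=[z_0,w_0]$. Write also $[z,\omega(z)]=sP$ with $s\ge0$ and $P\in\Gamma$, so that $z\in\Omega$ exactly when $s<1$.

If $h\ge1$, take $\omega_Y=\omega$. For $s\le1$, \eqref{eq:hd} gives $Q(Y-sP)\ge(h-1)^2-d^2=-M$.

If $h<1$, then $M=(d^2-(1-h)^2)_+$, and \eqref{eq:hd} gives $Q(Y-sP)\ge-M$ for $s\ge1$. That is, $|w_0-\omega(z)|^2\le|z_0-z|^2+M$ for $z\notin\Omega$. So the map
\[
(z,0)\mapsto\omega(z)\quad(z\notin\Omega),\qquad(z_0,\sqrt M)\mapsto w_0
\]
is well defined and $1$-Lipschitz on a subset of $\R^3$. Extend it to $\R^3$ by Kirszbraun's theorem and restrict the extension to $\R^2\times\{0\}$. This gives $\omega_Y$ with \eqref{eq:disc}, and the claim is proved. Note that $|\omega_Y-\omega|\le2\operatorname{diam}\Omega$.

Given $\eps\in(0,1)$, choose a finite smooth partition of unity $(\chi_i)$ on $\overline{\B^2}$ and values $Y_i$ of $X$ with $|X-Y_i|\le\eps$ on the support of $\chi_i$. Put
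\[
\tilde\omega(x,z):=\eps\,\omega(z)+(1-\eps)\sum_i\chi_i(x)\,\omega_{Y_i}(z).
\]
By \eqref{eq:disc}, the continuity of $M$, and the concavity of $Q$ in $w$,
\begin{equation}\label{eq:disc2}
Q\big(X(x)-[z,\tilde\omega(x,z)]\big)\ge-M(X(x))-o(1)\qquad\text{as }\eps\to0,
\end{equation}
uniformly for $x\in\overline{\B^2}$ and $z\in\overline\Omega$.

The map $\tilde\omega$ is Lipschitz, is a uniform strict contraction in $z$, and equals $\omega$ for $z\notin\Omega$. So $z\mapsto z+\tilde\omega(x,z)$ is a bi-Lipschitz bijection of $\R^2$, and
\[
B\big(x,z+\tilde\omega(x,z)\big):=z-\tilde\omega(x,z),\qquad\rho\big(z+\omega(z)\big):=\sqrt{|z|^2-|\omega(z)|^2}
\]
define maps as in Lemma~\ref{le:confine}. Let $v$ be the solution given there, and $Z=(\nabla v,B(x,\nabla v))$. Then $Z(x)=[z,\tilde\omega(x,z)]$ for some $z=z(x)$, and the lemma says that $z(x)\in\overline\Omega$ a.e. Finally,
\[
\int_{\B^2}Q(X-Z)=\int_{\B^2}\nabla(u-v)\cdot\big(\sigma-B(x,\nabla v)\big)=0 .
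\]
Integrate \eqref{eq:disc2} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem~\ref{th:necessary}, (1) implies (2). Assume (2), with $A(\xi)\cdot\xi\ge c|\xi|^2-C$. For $p=2$ it suffices to test \eqref{eq:PDE} with $u$, so let $p\ne2$. We write $\bar X=(\xi,-\sigma)$ for $X=(\xi,\sigma)$.

\emph{Step 1: one blow-down.} Fix a blow-down $K$. We use that $h_{\kappa\omega}\to h_\omega$ locally uniformly as $\kappa\uparrow1$.

If $2<p<p_+(K)$, choose $q>q_+$ with $(p-1)^2<q/(q-1)$. Apply Lemma~\ref{le:cone} to $\cC_K/\sqrt{q_+}$, and replace $\omega$ by $\kappa\omega$ with $\kappa<1$ close to $1$. Then $h^2\le qQ=q(h^2-d^2)$ on $K$, and so
\[
(p-1)d<h\quad\text{on }K\setminus\{0\}.
\]
In this case put $M_K:=M$.

If $p_-(K)<p<2$, choose $q>q'>-q_-$ with $(p-1)^2>q/(q+1)$. Proceed in the same way with the set $\{\bar X/\sqrt{q'}:X\in\cC_K\}$. At $\bar X$, for $X\in K\setminus\{0\}$, we get $h^2\le qQ(X)=q(d^2-h^2)$, and so
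\[
h(\bar X)<(p-1)d(\bar X).
\]
In this case put $M_K(X):=(M+Q)(\bar X)$. Note that $M+Q$ equals $h^2-d^2$ where $h+d\le1$, and $2h-1$ elsewhere.

We have $|M_K(X)|\le C|X|^2\mathbf 1_{\{|X|\ge c\}}$ in the first case and $|M_K(X)|\le C\min\{|X|,|X|^2\}$ in the second. In both cases, for some $c>0$,
\begin{equation}\label{eq:decay}
|t^pM_K(X/t)|\le C|X|^pe^{-c|\log t-\log|X||}.
\end{equation}
Divergence-free fields in $L^p(\B^2)$ can be approximated by smooth ones through dilation and mollification. Therefore Proposition~\ref{pr:M}, together with $\int Q=0$ for the approximating fields, gives
\begin{equation}\label{eq:positive}
\int_{\B^2}M_K(\nabla u,\sigma)\ge0\qquad\text{for }u\in W^{1,p}_0,\ \sigma\in L^p,\ \div\sigma=0 .
\end{equation}
As in \cite{BMS}, we integrate over dilations. A direct calculation gives
\[
V_K(X):=\int_0^\infty t^pM_K(X/t)\,\frac{dt}t=\frac{2\,(h+d)^{p-1}\big((p-1)d-h\big)}{p(p-1)(p-2)},
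\]
where $h$ and $d$ are evaluated at $X$ if $p>2$ and at $\bar X$ if $p<2$. In both cases $V_K<0$ on $K\setminus\{0\}$. After multiplying $M_K$ by a constant, $K\setminus\{0\}$ lies in the open cone $O_K:=\{X:V_K(X)<-|X|^p\}$.

\emph{Step 2: combining the scales.} By a diagonal argument, the family of blow-downs is compact for the convergence of distance functions. Avoiding a fixed compact subset of the unit sphere is an open condition on this family. So there are blow-downs $K_1,\dots,K_I$ such that every blow-down, with $0$ removed, lies in some $O_{K_i}$. For these, \eqref{eq:decay} holds with common constants.

Let $T$ be a positive integer. We claim that there are $\eps>0$ and $j_0$ such that, for each integer $j\ge j_0$, there is an index $i(j)$ with
\begin{equation}\label{eq:shell}
\big\{X=(\xi,\sigma):\ |A(\xi)-\sigma|\le\eps|X|,\ \ e^{j-T}\le|X|\le e^{j+T}\big\}\subset O_{K_{i(j)}} .
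\end{equation}
Otherwise this fails along sequences $\eps\to0$ and $j\to\infty$. Along a subsequence, $e^{-j}\gr A$ converges to a blow-down $K$, and $K\setminus\{0\}\subset O_{K_i}$ for some $i$. The points violating \eqref{eq:shell} for this $i$, multiplied by $e^{-j}$, accumulate at a nonzero point of $K\setminus O_{K_i}$. This is a contradiction.

Define
\[
W(X):=\sum_{j\ge j_0}\int_{e^{j-T}}^{e^{j+T}}t^pM_{K_{i(j)}}(X/t)\,\frac{dt}t .
\]
By \eqref{eq:decay} this converges absolutely, with $|W(X)|\le CT|X|^p$. Suppose that $s:=\log|X|\ge j_0+T$ and $|A(\xi)-\sigma|\le\eps|X|$. There are at least $2T$ indices $j$ with $|j-s|\le T$. For these, $V_{K_{i(j)}}(X)<-|X|^p$ by \eqref{eq:shell}, and the $j$-th term differs from $V_{K_{i(j)}}(X)$ by at most $C|X|^pe^{-c(T-|j-s|)}$. Each remaining term is at most $C|X|^pe^{-c(|j-s|-T)}$. Hence $W(X)\le(C_1-2T)|X|^p$ with $C_1$ independent of $T$. Fix $T$ with $2T\ge C_1+1$. For all other $X$, either $|X|$ is bounded or $|X|\le|A(\xi)-\sigma|/\eps$. Therefore
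\[
|X|^p+W(X)\le C\big(1+|A(\xi)-\sigma|^p\big)\qquad\text{for all }X\in\R^4 .
\]

Given a solution of \eqref{eq:PDE}, insert $X=(\nabla u,A(\nabla u)-F)$ and integrate. By \eqref{eq:positive} and Fubini's theorem, $\int_{\B^2}W(X)\ge0$. This proves \eqref{eq:CZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems~\ref{th:main} and \ref{th:necessary} it suffices to show, for any $n$, that $q_-=0$ exactly when $K$ is a linear graph, and that $q_+=1$ exactly when $K$ is monotone.

If $K$ is a linear graph, then it is monotone and $\cC_K\subset K$, so $q_-=0$. Conversely, let $q_-=0$. Then $Q\ge0$ on the convex cone $\conv K$, which has a point $(\xi,\sigma)$ over every $\xi$. If it contains $(0,\tau)$, then $\xi\cdot(\sigma+t\tau)\ge0$ for all these points and all $t>0$, so $\tau=0$. Thus any two of its points over $\xi$ and $-\xi$ add up to $0$, and $\conv K$ is the graph of an odd map. Being a convex cone, it is a linear graph, and it equals $K$.

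Finally, $q_+=1$ if and only if $\langle Y,Y'\rangle\le1$ for all $Y,Y'\in K\cap\{Q=1\}$; use midpoints in one direction and expand $Q$ in the other. This in turn is equivalent to $Q(sY-tY')\ge0$ for all such $Y,Y'$ and all $s,t\ge0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Beurling} A.~Agazzi, K.~Astala, R.~Ba\~nuelos, et al. Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform. arXiv:2609.28311.
\bibitem{Astala} K.~Astala. Area distortion of quasiconformal mappings. \emph{Acta Math.} 173 (1994).
\bibitem{AFS} K.~Astala, D.~Faraco, and L.~Sz\'ekelyhidi, Jr. Convex integration and the $L^p$ theory of elliptic equations. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 7 (2008).
\bibitem{AIS} K.~Astala, T.~Iwaniec, and E.~Saksman. Beltrami operators in the plane. \emph{Duke Math. J.} 107 (2001).
\bibitem{BMS} A.~Baernstein II and S.~Montgomery-Smith. Some conjectures about integral means of $\partial f$ and $\bar\partial f$. In \emph{Complex analysis and differential equations (Uppsala, 1997)}, 1999.
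\bibitem{BDS} M.~Bul\'i\v{c}ek, L.~Diening, and S.~Schwarzacher. Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems. \emph{Anal. PDE} 9 (2016).
\bibitem{CT} M.~Colombo and R.~Tione. Non-classical solutions of the $p$-Laplace equation. arXiv:2201.07484.
\bibitem{Dac} B.~Dacorogna. \emph{Direct methods in the calculus of variations}. Second edition, Springer, 2008.
\bibitem{FP} S.~Fanzon and M.~Palombaro. Optimal lower exponent for the higher gradient integrability of solutions to two-phase elliptic equations in two dimensions. arXiv:1703.07298.
\bibitem{Faraco} D.~Faraco. Milton's conjecture on the regularity of solutions to isotropic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003).
\bibitem{FS} D.~Faraco and L.~Sz\'ekelyhidi, Jr. Tartar's conjecture and localization of the quasiconvex hull in $\R^{2\times2}$. \emph{Acta Math.} 200 (2008).
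\bibitem{Fitz} S.~Fitzpatrick. Representing monotone operators by convex functions. \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20 (1988).
\bibitem{Giusti} E.~Giusti. \emph{Direct methods in the calculus of variations}. World Scientific, 2003.
\bibitem{Joh} C.~J.~P.~Johansson. Wild solutions to scalar Euler--Lagrange equations. \emph{Trans. Amer. Math. Soc.} 377 (2024).
\bibitem{KK} B.~Kirchheim and J.~Kristensen. On rank one convex functions that are homogeneous of degree one. \emph{Arch. Ration. Mech. Anal.} 221 (2016).
\bibitem{LN} F.~Leonetti and V.~Nesi. Quasiconformal solutions to certain first order systems and the proof of a conjecture of G.~W.~Milton. \emph{J. Math. Pures Appl.} 76 (1997).
\bibitem{MLS} J.-E.~Mart\'inez-Legaz and B.~F.~Svaiter. Minimal convex functions bounded below by the duality product. \emph{Proc. Amer. Math. Soc.} 136 (2008).
\bibitem{Minty} G.~J.~Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962).
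\bibitem{NPP} V.~Nesi, M.~Palombaro, and M.~Ponsiglione. Gradient integrability and rigidity results for two-phase conductivities in dimension two. arXiv:1201.5324.
\bibitem{Sch} A.~Schikorra. Failure of $L^r$-Calder\'on--Zygmund estimates for the $p$-Laplace equation for small $r$. arXiv:2408.03546.
\bibitem{SV} A.~Schikorra and A.~Vincent. Calder\'on--Zygmund estimates and their failure for PDE with linear growth. arXiv:2611.15636.
\bibitem{Vin} A.~Vincent. Non-uniqueness and failure of Calder\'on--Zygmund estimates below the critical exponent for non-monotone PDE with linear growth. arXiv:2510.20024.
\end{thebibliography}
\end{document}
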